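\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Opp}{\operatorname{Opp}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Opposition and selfless lattices of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every lattice of a thick locally finite Euclidean building has a selfless reduced $C^*$-algebra, and that torsion-free lattices of type $\widetilde{\mathsf G}_2$ satisfy no mixed identity.
\end{abstract}

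\maketitle

\section{Introduction}

Euclidean buildings were introduced by Bruhat and Tits as the geometries of reductive groups over local fields. By the classification of Tits, every thick irreducible locally finite Euclidean building of dimension at least~$3$ is of this kind \cite{Weiss}. In dimension~$2$ there are also \emph{exotic} buildings, of types $\widetilde{\mathsf A}_2$, $\widetilde{\mathsf C}_2$ and $\widetilde{\mathsf G}_2$. In each type some of them admit lattices; an example of type $\widetilde{\mathsf G}_2$ is Kantor's building related to the Lyons group \cite{Kantor}. Such lattices can be non-linear \cite{BCL} and even simple \cite{TW}. One would like to know which properties of arithmetic lattices they retain.

One such property is \emph{selflessness} of the reduced group $C^*$-algebra, defined by Robert \cite{Robert}. It implies strict comparison, which was unknown even for free groups until the work of Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP}. Ozawa \cite{Ozawa} then found a combinatorial criterion for selflessness, and Vigdorovich \cite{Vig} treated all non-trivial linear groups with trivial amenable radical. A related algebraic property is the absence of \emph{mixed identities}, studied for linear groups by Tomanov \cite{Tomanov}.

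The closest earlier work is that of Le Bars, Leibtag and Vigdorovich \cite{LLV}, who brought the opposition relation at infinity to bear on both questions. They proved that groups acting freely and cocompactly on buildings of types $\widetilde{\mathsf A}_2$ and $\widetilde{\mathsf C}_2$ are selfless and mixed-identity free. Bell \cite{Bell} passed to finite extensions, and obtained selflessness for the full automorphism groups of the buildings in \cite{TW}. To our knowledge, both questions have remained open for exotic buildings of type $\widetilde{\mathsf G}_2$. Selflessness has also remained open for general exotic lattices with torsion, which are not known to be virtually torsion-free (see the survey of examples in \cite{BCL}). In the present paper we settle selflessness for all lattices, and the question on mixed identities for torsion-free lattices of type $\widetilde{\mathsf G}_2$.

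Our use of opposition resembles that of Petit and Van Maldeghem \cite{PV}. They control the position of a generalised octagon inside a building by \emph{propagating opposition}. The local rule is that if one point of a line is opposite a given point, then all points of the line but one are, and repeating this rule along the geometry gives a global conclusion. We apply a similar rule, but along rays running to infinity. At each step we offer two continuations, of which at most one fails to move closer to opposition with any given chamber. This produces $n$ chambers at infinity such that every chamber is opposite all but $(\log n)^{O(1)}$ of them. It replaces the general position arguments that algebraic geometry provides for linear groups. No result of \cite{PV} is needed.

With terminology as in Section~\ref{Sec:Background}, our results are the following.

\begin{thmx}\label{A}
Let $X$ be a thick locally finite Euclidean building of dimension at least $1$, not necessarily irreducible, and let $\Gamma\le\Aut(X)$ be a lattice. Then $C^*_r(\Gamma)$ is selfless. In particular, it is simple, it has stable rank one and a unique trace, and it has strict comparison.
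\end{thmx}

\begin{thmx}\label{B}
Let $X$ be a thick locally finite building of type $\widetilde{\mathsf C}_2$ or $\widetilde{\mathsf G}_2$, and let $g\in\Aut(X)$. Suppose that $g$ is hyperbolic or fixes no point at infinity. Then the chambers at infinity that $g$ maps to an opposite chamber form a dense open set.
\end{thmx}

\begin{thmx}\label{C}
Let $X$ be a thick locally finite building of type $\widetilde{\mathsf C}_2$ or $\widetilde{\mathsf G}_2$, and let $\Gamma\le\Aut(X)$ be a lattice in which no non-trivial element of finite order fixes a point at infinity. Then $\Gamma$ is mixed-identity free. In particular, this holds if $\Gamma$ is torsion-free.
\end{thmx}

In Theorem~\ref{A} the lattice may have torsion, and it need not be cocompact or type-preserving. In Theorem~\ref{C} some condition on torsion is necessary (Remark~\ref{Rem:torsion}). Free actions of type $\widetilde{\mathsf C}_2$ are covered by \cite{LLV}; we include that type because the proof is the same.

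\textbf{Structure of the paper}\\
Section~\ref{Sec:Background} fixes notation and states the results that we quote. In Section~\ref{Sec:General} (Theorem~\ref{Thm:General}) we construct large families in general position. In Section~\ref{Sec:Contracting} (Theorem~\ref{Thm:Contracting}) we find elements of $\Gamma$ with prescribed dynamics at infinity. Section~\ref{Sec:Generic} deals with the quadrangles and hexagons at infinity and proves Theorem~\ref{B}. Theorems~\ref{A} and~\ref{C} are deduced in Section~\ref{Sec:Lattices}.

\section{Background}\label{Sec:Background}

We start with the two properties of groups that we want to establish.

\begin{definition}[\bf Mixed Identity]
A \emph{mixed identity} of a group $\Gamma$ is a non-trivial element $w(x)$ of the free product $\Gamma*\langle x\rangle$, with $x$ of infinite order, such that $w(t)=1$ for all $t\in\Gamma$. If there is none, then $\Gamma$ is \emph{mixed-identity free}.
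\end{definition}

\begin{definition}[\bf Selfless]
Let $\Gamma$ be a non-trivial group. The algebra $C^*_r(\Gamma)$, with its canonical trace, is \emph{selfless} if there is a trace-preserving embedding of $C^*_r(\Gamma*\Gamma)$ in an ultrapower of $C^*_r(\Gamma)$ which is the diagonal embedding on the first factor.
\end{definition}

By \cite{Robert}, such an algebra is simple, has stable rank one and a unique trace, and has strict comparison of positive elements with respect to that trace. The only other fact about operator algebras that we use is Ozawa's criterion, known as property $\mathrm{P}_{\mathrm{PHP}}$.

\begin{theorem}[Ozawa \cite{Ozawa}]\label{Thm:Ozawa}
Let $\Gamma$ be a countably infinite group. Suppose that for every finite $F\subseteq\Gamma$, every $\varepsilon>0$ and all sufficiently large $n$, there are $t_i\in\Gamma$ and $C_i\subseteq D_i\subseteq\Gamma$, for $1\le i\le n$, such that
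\begin{itemize}
\item[$(1)$] the sets $fC_i$ and $ft_i^{-1}(\Gamma\setminus D_i)$, for $f\in F$ and $1\le i\le n$, are pairwise disjoint,
\item[$(2)$] every element of $\Gamma$ belongs to at most $\varepsilon\sqrt n$ of the $2n$ sets $D_i$ and $t_i^{-1}(\Gamma\setminus C_i)$.
\end{itemize}
Then $C^*_r(\Gamma)$ is selfless.
\end{theorem}

We now turn to buildings, for which we refer to \cite{AB,KL,Weiss}. Let $X$ be a product of finitely many thick locally finite irreducible affine buildings of positive dimension. We use the complete system of apartments, and a CAT(0) metric for which all automorphisms are isometries. The maximal cells of $X$ are called \emph{alcoves}. The word \emph{chamber} is kept for spherical buildings, in particular for the building $\Delta$ at infinity.

\begin{definition}[\bf Lattice]
A subgroup $\Gamma\le\Aut(X)$ is a \emph{lattice} if all alcove stabilisers $\Gamma_a$ are finite and $\sum 1/|\Gamma_a|<\infty$, where $a$ runs through representatives of the $\Gamma$-orbits on alcoves.
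\end{definition}

Let $W$ be the affine Weyl group and $\delta$ the $W$-valued distance between alcoves. Fix a special vertex of the fundamental alcove as origin. Let $W_0$ be its stabiliser, $w_0$ the longest element of $W_0$, and $h=|W_0|$. Vertices of $X$ of the same type as the origin are called \emph{base vertices}. Each alcove $a$ contains exactly one, denoted $x(a)$. The alcoves through a base vertex are the chambers of its link, a thick spherical building of type $W_0$.

Let $\lambda$ be the sum of the positive coroots and let $\tau\in W$ be the translation by $\lambda$. The vector $\lambda$ lies in the interior of the fundamental sector, and $w_0\lambda=-\lambda$. Call a direction at a base vertex, or a point at infinity, \emph{central} if it has the same type as $\lambda$. Each alcove $a$ contains a unique central direction $\hat a$ at $x(a)$, and each chamber of $\Delta$ contains a unique central point. Since $\lambda$ is determined by the pattern of walls, all automorphisms preserve the set of central points.

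We identify each chamber of $\Delta$ with its central point, and give the set $\Ch$ of chambers the cone topology. For $\xi\in\Ch$ and a base vertex $x$, let $\xi_x$ be the alcove in which the ray from $x$ to $\xi$ starts; the direction of this ray is the central direction of $\xi_x$. Let $\Opp(\xi)$ be the set of chambers opposite $\xi$. The following facts are standard; for the last one see \cite[II.9.3]{BH}.

\begin{lemma}\label{Lem:Standard}
\leavevmode
\begin{itemize}
\item[$(i)$] The space $\Ch$ is compact and Hausdorff. The map $\xi\mapsto\xi_x$ is locally constant, and its image consists of all alcoves through $x$.
\item[$(ii)$] The angle between two central directions at $x$ takes at most $h$ values. It equals $\pi$ if, and only if, the two alcoves are opposite in the link of $x$.
\item[$(iii)$] Two members of $\Ch$ are opposite if, and only if, they are the ends of a geodesic line. They then lie at infinity of a unique apartment.
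\item[$(iv)$] If $\xi\in\Ch$ lies at infinity of an apartment, then every ray to $\xi$ eventually stays in that apartment.
\item[$(v)$] For distinct $x,y\in X$ and $\xi\in\Ch$ we have $\angle_x(y,\xi)+\angle_y(x,\xi)\le\pi$.
\end{itemize}
\end{lemma}

\textbf{Standing Hypothesis and Conventions.}
From now on $X$ is as above and $\Gamma\le\Aut(X)$ is a lattice. The type-preserving subgroup $\Gamma^0$ has finite index in $\Gamma$, so it is a lattice too. For an alcove $a$ and $\eta\in\Ch$, let $\alpha(\eta,a)$ be the angle at $x(a)$ between $\hat a$ and the direction of $\eta$. We put
\[
B^+(a)=\{\eta\in\Ch\mid\alpha(\eta,a)=0\},\qquad B^-(a)=\{\eta\in\Ch\mid\alpha(\eta,a)=\pi\}.
\]
By Lemma~\ref{Lem:Standard}, these two sets are non-empty, compact, open and disjoint, and every member of $B^+(a)$ is opposite every member of $B^-(a)$.

\section{Families in general position}\label{Sec:General}

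\begin{definition}[\bf General Family]
A family $b_1,\dots,b_n$ of alcoves is \emph{$k$-general} if every $\eta\in\Ch$ belongs to $B^-(b_i)$ for all but at most $k$ indices $i$.
\end{definition}

This section is devoted to the following result, in which the group plays no part.

\begin{theorem}\label{Thm:General}
For every $n\ge1$ there is a $(2+\log_2n)^h$-general family of $n$ alcoves.
\end{theorem}

We begin with the local rule. Recall that two opposite chambers $e,b$ of a spherical building lie in a unique apartment $\Sigma(e,b)$.

\begin{lemma}\label{Lem:Local}
Let $e$ be a chamber of a thick spherical building. Then there are chambers $b,b'$ opposite $e$ such that $e$ is the only chamber common to $\Sigma(e,b)$ and $\Sigma(e,b')$.
\end{lemma}
\begin{proof}
Let $P_1,\dots,P_r$ be the panels of $e$, viewed as sets of chambers. If $b$ is opposite $e$, then the neighbours of $e$ in $\Sigma(e,b)$ are the chambers $\proj_{P_j}b$. Apartments are convex, so it suffices to find $b,b'$ with different projections on every $P_j$. For this it is enough to show that we can change one projection $\proj_{P_i}b$ while keeping the others.

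Let $R$ be the panel of $b$ opposite $P_i$. All chambers of $R$ are opposite $e$, except for $c=\proj_Re$. By thickness we can pick $b''\in R\setminus\{b,c\}$. The projection from $R$ to $P_i$ is bijective, so $\proj_{P_i}b''\ne\proj_{P_i}b$.

Now let $j\ne i$. The Weyl distance from $e$ to $c$ is $s_iw_0$, and $s_js_iw_0$ is shorter than $s_iw_0$. Hence some minimal gallery from $e$ to $c$ starts with a chamber $e_j\in P_j\setminus\{e\}$. This gallery extends to minimal galleries from $e$ to $b$ and from $e$ to $b''$. Therefore $\proj_{P_j}b=e_j=\proj_{P_j}b''$.
\end{proof}

\begin{definition}[\bf Successor]
An alcove $b$ is a \emph{successor} of an alcove $a$, written $a\to b$, if $\delta(a,b)=\tau$.
\end{definition}

Suppose $a\to b$, and put $x=x(a)$ and $y=x(b)$. In an apartment containing both, $b$ is the translate of $a$ by $\lambda$. So the segment $[x,y]$ leaves $x$ in the direction $\hat a$, and $[y,x]$ leaves $y$ in the direction $\hat e$ of an alcove $e$ opposite $b$ in the link of $y$. We call $e$ the \emph{rear alcove}. Since $\lambda$ is regular, $e$ is the projection of $a$ on the set of alcoves through $y$. Hence $\delta(a,b')=\delta(a,e)\delta(e,b')$ for each alcove $b'$ through $y$. It follows that \emph{every alcove through $y$ that is opposite $e$ is a successor of $a$}, with the same rear alcove.

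\begin{lemma}\label{Lem:Monotone}
Let $a\to b$, with rear alcove $e$, and let $\eta\in\Ch$. Then
\[
\alpha(\eta,a)\le\pi-\alpha(\eta,e)\le\alpha(\eta,b).
\]
In particular, $B^+(b)\subseteq B^+(a)$ and $B^-(a)\subseteq B^-(b)$.
\end{lemma}
\begin{proof}
The first inequality is Lemma~\ref{Lem:Standard}$(v)$. The second is the triangle inequality for angles at $x(b)$, as $\hat e$ and $\hat b$ make an angle $\pi$.
\end{proof}

So opposition, once reached, is never lost. Next we show that it can always be approached.

\begin{lemma}\label{Lem:Branch}
Every alcove $a$ has two successors $b,b'$ with the following property. For each $\eta\in\Ch$ with $\alpha(\eta,a)<\pi$, at least one of $\alpha(\eta,b)$ and $\alpha(\eta,b')$ is strictly larger than $\alpha(\eta,a)$.
\end{lemma}
\begin{proof}
Take any successor of $a$, with base vertex $y$ and rear alcove $e$. Apply Lemma~\ref{Lem:Local} to $e$ in the link of $y$. This gives successors $b,b'$ of $a$.

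Suppose that $\alpha(\eta,b)=\alpha(\eta,a)$, and let $\nu$ be the direction of $\eta$ at $y$. Lemma~\ref{Lem:Monotone} gives $\angle(\hat e,\nu)+\angle(\nu,\hat b)=\pi$. We claim that $\nu\in\Sigma(e,b)$. This is clear if $\nu\in\{\hat e,\hat b\}$. Otherwise $\nu$ lies on a geodesic from $\hat e$ to $\hat b$ in the link. As $\hat e$ is interior to $e$, this geodesic shares an initial segment with a geodesic from $\hat e$ to $\hat b$ inside $\Sigma(e,b)$. The two coincide, since geodesics of length less than $\pi$ are determined by their ends. This proves the claim. As $\nu$ is interior to $\eta_y$, the chamber $\eta_y$ belongs to $\Sigma(e,b)$.

If also $\alpha(\eta,b')=\alpha(\eta,a)$, then $\eta_y$ belongs to $\Sigma(e,b')$ as well, so $\eta_y=e$. But then $\alpha(\eta,a)=\alpha(\eta,b)=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{Thm:General}}]
Put $m=\lceil\log_2n\rceil$. Starting from any alcove and applying Lemma~\ref{Lem:Branch} repeatedly, we obtain a rooted binary tree of depth $m$ whose nodes are labelled by alcoves.

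Fix $\eta\in\Ch$. At every internal node where $\alpha(\eta,\cdot)<\pi$, mark one child at which $\alpha(\eta,\cdot)$ is strictly larger. Consider a leaf at which $\alpha(\eta,\cdot)<\pi$. Along the path from the root to this leaf, $\alpha(\eta,\cdot)$ never decreases and takes at most $h$ values. So the path contains fewer than $h$ marked nodes. Every internal node on it has one marked and one unmarked child, so the path is determined by the levels of its marked nodes. Hence there are at most $(m+1)^h\le(2+\log_2n)^h$ such leaves. Any $n$ of the $2^m$ leaves form the required family.
\end{proof}

\section{Contracting elements}\label{Sec:Contracting}

\begin{definition}[\bf Track]
A \emph{track} is a sequence $(a_m)_{m\in\mathbb Z}$ of alcoves with $a_m\to a_{m+1}$ for all $m$.
\end{definition}

Here we establish the two dynamical properties of $\Gamma$ that we need.

\begin{theorem}\label{Thm:Contracting}
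\leavevmode
\begin{itemize}
\item[$(i)$] For every track $(a_m)$ and every $m\ge1$, there is $t\in\Gamma$ with
\[
tB^+(a_{-m})\subseteq B^+(a_m)\quad\text{and}\quad t^{-1}B^-(a_m)\subseteq B^-(a_{-m}).
\]
\item[$(ii)$] The fixed set in $\Ch$ of each non-trivial element of $\Gamma$ is nowhere dense.
\end{itemize}
\end{theorem}

The method, recurrence in the quotient, is classical. Compare \cite{BB} for periodic geodesics and flats, and \cite{CC} for the dynamics of regular hyperbolic elements. We give proofs because we need all lattices.

Given a track, put $x_m=x(a_m)$. Consecutive segments $[x_m,x_{m+1}]$ meet at an angle $\pi$, so they form a geodesic line. Its ends are central, so they are opposite chambers: $\xi$ as $m\to+\infty$, and $\eta$ as $m\to-\infty$. We say that the track runs \emph{from $\eta$ to $\xi$}. Conversely, let $\xi,\eta$ be opposite. Choose a base vertex $x$ in their apartment, and translate $\xi_x$ inside it by the multiples of $\lambda$. This gives a track from $\eta$ to $\xi$.

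\begin{lemma}\label{Lem:Track}
Let $(a_m)$ be a track from $\eta$ to $\xi$.
\begin{itemize}
\item[$(i)$] The sets $B^+(a_m)$ decrease with $m$. They form a neighbourhood basis of $\xi$, and their union is $\Opp(\eta)$.
\item[$(ii)$] The sets $B^-(a_m)$ increase with $m$. They form a neighbourhood basis of $\eta$, and their union is $\Opp(\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
Monotonicity follows from Lemma~\ref{Lem:Monotone}. Clearly $\xi\in B^+(a_m)$ and $\eta\in B^-(a_m)$ for all $m$. Hence $B^+(a_m)\subseteq\Opp(\eta)$ and $B^-(a_m)\subseteq\Opp(\xi)$.

Let $m>0$ and $\zeta\in B^+(a_m)$. At $x_m$, the directions of $x_0$ and $\zeta$ make an angle $\pi$, so the ray from $x_0$ to $\zeta$ passes through $x_m$. Likewise, if $\zeta\in B^-(a_{-m})$, then that ray passes through $x_{-m}$. This gives the neighbourhood bases.

Let $\zeta$ be opposite $\xi$. For large $m$, the vertex $x_m$ lies in the apartment of $\zeta$ and $\xi$ (Lemma~\ref{Lem:Standard}$(iv)$), so $\zeta\in B^-(a_m)$. Let $\zeta$ be opposite $\eta$. For large $m$, both $x_{-m}$ and $x_{-m+1}$ lie in the apartment of $\zeta$ and $\eta$. The ray from $x_{-m}$ to $\zeta$ then passes through $x_{-m+1}$, so $\zeta\in B^+(a_{-m})$.
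\end{proof}

\begin{corollary}\label{Cor:Dense}
For every $\eta\in\Ch$, the set $\Opp(\eta)$ is open and dense. In particular, $\Ch$ has no isolated points.
\end{corollary}
\begin{proof}
The set is open by Lemma~\ref{Lem:Track}. By the same lemma, every non-empty open set contains some $B^+(a)$. Applying Lemma~\ref{Lem:Branch} at most $h$ times, we find a sequence of successors from $a$ to an alcove $b$ with $\eta\in B^-(b)$. Then $B^+(b)\subseteq B^+(a)\cap\Opp(\eta)$. The last assertion holds because $\eta\notin\Opp(\eta)$.
\end{proof}

\begin{lemma}\label{Lem:Recurrence}
Every finite sequence $c_0\to\dots\to c_k$ can be continued to a sequence $c_0\to\dots\to c_k\to\dots\to tc_0$, possibly by zero steps, for some $t\in\Gamma^0$.
\end{lemma}
\begin{proof}
For each standard generator $s$ of $W$, define a matrix $p_s$ indexed by alcoves. If $a\ne b$ lie in a common $s$-panel containing $q+1$ alcoves, put $p_s(a,b)=1/q$. Otherwise put $p_s(a,b)=0$. This matrix is symmetric and its rows sum to $1$. Take a reduced word $s_1\cdots s_l$ for $\tau$ and put $p=p_{s_1}\cdots p_{s_l}$. Then $p$ is $\Gamma^0$-invariant, all its rows and columns sum to $1$, and $p(a,b)>0$ if, and only if, $a\to b$.

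Let $R$ be the set of alcoves that can be reached from the orbit $\Gamma^0c_k$ by a sequence of zero or more successors. Let $R_0$ be a set of representatives for the $\Gamma^0$-orbits on $R$. We sum $p(a,b)/|\Gamma^0_a\cap\Gamma^0_b|$ over the orbits on $R\times R$ in two ways, and get
\[
\sum_{a\in R_0}\frac1{|\Gamma^0_a|}\sum_{b\in R}p(a,b)=\sum_{b\in R_0}\frac1{|\Gamma^0_b|}\sum_{a\in R}p(a,b).
\]
Since $R$ is closed under taking successors, each inner sum on the left is $1$. Each inner sum on the right is at most $1$, and the total is finite because $\Gamma^0$ is a lattice. So each inner sum on the right is $1$ too. This means that $R$ is closed under taking predecessors, and so $c_0\in R$. Thus $c_0$ can be reached from $t^{-1}c_k$ for some $t\in\Gamma^0$, and $tc_0$ can be reached from $c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{Thm:Contracting}}]
$(i)$ Apply Lemma~\ref{Lem:Recurrence} to $a_{-m}\to\dots\to a_m$. By Lemma~\ref{Lem:Monotone}, we have $B^+(ta_{-m})\subseteq B^+(a_m)$ and $B^-(a_m)\subseteq B^-(ta_{-m})$. These are the required inclusions.

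$(ii)$ Fixed sets are closed, so suppose that $g\in\Gamma$ fixes some $B^+(a)$ pointwise. By Lemma~\ref{Lem:Recurrence}, there is a sequence of successors of some length $L\ge1$ from $a$ to $ta$, with $t\in\Gamma^0$. Its translates under $\langle t\rangle$ form a track with $a_0=a$ and $a_{m+L}=ta_m$. Say that it runs from $\eta$ to $\xi$.

Put $g_k=t^{-k}gt^k$ for $k\ge0$. This element fixes $B^+(a_{-kL})$ pointwise, and it moves $x_0$ by the distance between $x_{kL}$ and $gx_{kL}$. That distance is bounded, because $g$ fixes $\xi\in B^+(a)$. As $X$ is locally finite and stabilisers are finite, one element $g'$ equals $g_k$ for infinitely many $k$. By Lemma~\ref{Lem:Track}, $g'$ fixes $\Opp(\eta)$ pointwise. By Corollary~\ref{Cor:Dense}, it acts trivially on $\Ch$, and hence so does its conjugate $g$.

It follows that $g$ stabilises every apartment (Lemma~\ref{Lem:Standard}$(iii)$). In a thick building, an alcove is the only alcove common to all apartments containing it. So $g$ stabilises every alcove, hence every face of every alcove, and $g=1$.
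\end{proof}

\section{Generic opposition in quadrangles and hexagons}\label{Sec:Generic}

In this section, $X$ has type $\widetilde{\mathsf C}_2$ or $\widetilde{\mathsf G}_2$. Then $\Delta$ is the incidence graph of a generalised $n$-gon, with $n=4$ or $n=6$. We let $d$ be the Tits metric, scaled so that edges have length $1$. Every automorphism of $X$ preserves the two types of vertices of $\Delta$, since these correspond to coroots of different lengths. Two chambers are opposite if, and only if, their vertices of each type are at distance $n$.

With the cone topology, $\Delta$ is a compact polygon, see \cite[Section~6]{GKVW}. We use the following standard properties.
\begin{itemize}
\item[$(C1)$] The map sending a chamber to its vertex of a given type is continuous and open.
\item[$(C2)$] The function $d$ is lower semicontinuous.
\item[$(C3)$] The set of neighbours of a vertex has no isolated points (it is the space of ends of a thick tree).
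\end{itemize}

\begin{definition}[\bf Walk, Path]
A \emph{walk} of length $l$ is a sequence $(v_0,\dots,v_l)$ of vertices of $\Delta$ in which consecutive terms are adjacent. It is a \emph{path} if $v_{i-1}\ne v_{i+1}$ for $0<i<l$.
\end{definition}

A path of length at most $n$ is a geodesic. We prove Theorem~\ref{B} by prolonging paths without leaving a given open set. Below, $U$ is always a non-empty open set of vertices of one type.

\begin{lemma}\label{Lem:Walk}
Suppose that some walk of length $l\ge1$ joins a vertex $v$ to a vertex of $U$. Then, for infinitely many neighbours $v'$ of $v$, there is a path $(v,v',\dots)$ of length $l$ ending in $U$.
\end{lemma}
\begin{proof}
Put $U_0=U$, and let $U_{i+1}$ be the set of vertices with a neighbour in $U_i$. These sets are open by $(C1)$. By $(C3)$, every vertex of $U_{i+1}$ has infinitely many neighbours in $U_i$. Since $v\in U_l$, we can choose the vertices of the path successively in $U_{l-1},\dots,U_0$, with infinitely many options at each step.
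\end{proof}

\begin{corollary}\label{Cor:Far}
Among the vertices of a given type, those at the largest possible distance from a vertex $v$ (that is, $n$ or $n-1$, according to the type) form a dense open set.
\end{corollary}
\begin{proof}
The set is open by $(C2)$. There is a walk of that length from $v$ to any vertex of the given type, so Lemma~\ref{Lem:Walk} gives density.
\end{proof}

The next lemma is a local form of the analysis of \emph{domestic} collineations in \cite{PTV}, where the hypothesis is imposed on all vertices of one type.

\begin{lemma}\label{Lem:Midpoint}
Let $g\in\Aut(X)$ map no vertex of $U$ to an opposite vertex. Then there is a non-empty open set $U'\subseteq U$ each of whose vertices is at distance at most $n/2-1$ from a vertex fixed by $g$.
\end{lemma}
\begin{proof}
Let $2k\le n-2$ be the maximum of $d(p,gp)$ over $p\in U$. By $(C2)$, the set $U'$ where it is attained is open. Take $p\in U'$, and let $(v_0,\dots,v_{2k})$ be the geodesic from $p$ to $gp$. We show that $g$ fixes $v_k$.

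Let $j\le k$ be maximal such that $gv_i=v_{2k-i}$ for all $i\le j$, and suppose that $j<k$. By Lemma~\ref{Lem:Walk}, there is a path $(v_{j+1},q_j,\dots,q_0)$ with $q_0\in U$ and $q_j\notin\{v_j,v_{j+2}\}$. Since $v_{2k-j}=gv_j$, the sequence
\[
(q_0,\dots,q_j,\ v_{j+1},\dots,v_{2k-j},\ gv_{j+1},\ gq_j,\dots,gq_0)
\]
is a walk. It does not turn back at $v_{j+1}$, because $q_j\ne v_{j+2}$. It does not turn back at $v_{2k-j}$, by the maximality of $j$. It does not turn back at $gv_{j+1}$, because $q_j\ne v_j$. So it is a path, of length $2k+2\le n$. Hence $d(q_0,gq_0)=2k+2$, contradicting the choice of $k$.
\end{proof}

\begin{lemma}\label{Lem:Hyperbolic}
If $g\in\Aut(X)$ is hyperbolic, then it maps some vertex of $U$ to an opposite vertex.
\end{lemma}
\begin{proof}
Let $\omega^\pm$ be the ends of an axis of $g$, and let $z$ be a point at infinity fixed by $g$. Along a ray from the axis to $z$, the displacement function of $g$ is convex and bounded. So the ray lies in the set of minimal displacement. This convex set is a product $Y\times\mathbb R$ whose lines $\{y\}\times\mathbb R$ have ends $\omega^\pm$ \cite[II.6.8]{BH}. Therefore $d(\omega^+,z)+d(z,\omega^-)=n$.

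Suppose that the assertion fails, and take $U'$ as in Lemma~\ref{Lem:Midpoint}. For $p\in U'$, and a fixed vertex $z$ with $d(p,z)\le n/2-1$, we get
\begin{equation}\label{Eq:Sum}
d(p,\omega^+)+d(p,\omega^-)\le n+2d(p,z)\le 2n-2.
\end{equation}
As $\omega^+$ and $\omega^-$ are antipodal and $n$ is even, they are either both interior to edges or both vertices of the same type. This leaves two cases.

\textbf{Case 1.} \emph{Each $\omega^\pm$ is at distance less than $1$ from a vertex $v^\pm$ of the type of $U$.}\\
By Corollary~\ref{Cor:Far}, some $p\in U'$ is opposite both $v^+$ and $v^-$. Then $d(p,\omega^\pm)>n-1$, contradicting \eqref{Eq:Sum}.

\textbf{Case 2.} \emph{Both $\omega^\pm$ are vertices of the other type.}\\
By Corollary~\ref{Cor:Far}, we may shrink $U'$ so that $d(p,\omega^\pm)=n-1$ for all $p\in U'$. Then equality holds throughout \eqref{Eq:Sum}. Hence $d(z,\omega^\pm)=n/2$, and $z$ lies on the unique geodesic $(\omega^+,y_1,y_2,\dots,p)$. Since $n/2\ge2$, we get $d(y_2,\omega^-)\le n-2$. Now $d(y_1,\omega^-)=n-1$, so only one neighbour of $y_1$ is this close to $\omega^-$. Thus, for all $p\in U'$, the vertex $y_2$ is determined by $y_1$.

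On the other hand, Lemma~\ref{Lem:Walk} gives paths of length $n-2$ from $y_1$ to $U'$ with infinitely many different second vertices. All those not starting with $(y_1,\omega^+)$ extend to geodesics from $\omega^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{B}}]
For each type, the vertices that $g$ maps to opposite ones form an open set, by $(C2)$. This set is dense, by Lemma~\ref{Lem:Hyperbolic} if $g$ is hyperbolic, and by Lemma~\ref{Lem:Midpoint} if $g$ fixes no point at infinity. By $(C1)$, the preimages in $\Ch$ of these two sets are dense and open. Their intersection is the set in the theorem.
\end{proof}

\section{The lattices}\label{Sec:Lattices}

We return to arbitrary $X$ and assemble the results of Sections~\ref{Sec:General} and~\ref{Sec:Contracting}.

\begin{proof}[Proof of Theorem~\emph{\ref{A}}]
The group $\Gamma$ is countably infinite, as it acts on the countably infinite set of alcoves with finite stabilisers and finite covolume. We check the hypothesis of Theorem~\ref{Thm:Ozawa}. Let $F\subseteq\Gamma$ be finite and $\varepsilon>0$. Let $n$ be so large that $2(2+\log_2n)^h\le\varepsilon\sqrt n$. Take $b_1,\dots,b_n$ as in Theorem~\ref{Thm:General}, and put $K_i=B^-(b_i)$.

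We choose $\xi_1,\eta_1,\dots,\xi_n,\eta_n$, in this order, such that
\begin{itemize}
\item $\xi_i$ and $\eta_i$ are opposite and both lie in $B^+(b_i)$,
\item the chambers $f\xi_i$ and $f\eta_i$, for $f\in F$ and $1\le i\le n$, are pairwise distinct.
\end{itemize}
This is possible: by Corollary~\ref{Cor:Dense} and Theorem~\ref{Thm:Contracting}$(ii)$, each choice only has to avoid finitely many closed nowhere dense sets. Take open neighbourhoods $U_i\subseteq B^+(b_i)$ of $\xi_i$ and $V_i$ of $\eta_i$ such that all the sets $fU_i$ and $fV_i$ are pairwise disjoint.

Fix $i$, and let $(a_m)$ be a track from $\eta_i$ to $\xi_i$. The compact set $K_i$ lies in $\Opp(\xi_i)\cap\Opp(\eta_i)$. So, by Lemma~\ref{Lem:Track}, for large $m$ we have
\[
K_i\subseteq B^+(a_{-m})\cap B^-(a_m),\qquad B^+(a_m)\subseteq U_i,\qquad B^-(a_{-m})\subseteq V_i.
\]
Theorem~\ref{Thm:Contracting}$(i)$ now gives $t_i\in\Gamma$ with $t_iK_i\subseteq U_i$ and $t_i^{-1}K_i\subseteq V_i$.

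Fix $\omega\in\Ch$ and put
\[
C_i=\{\gamma\in\Gamma\mid\gamma\omega\in U_i\},\qquad D_i=\{\gamma\in\Gamma\mid\gamma\omega\notin K_i\}.
\]
Since $U_i\cap K_i=\varnothing$, we have $C_i\subseteq D_i$. The elements of $fC_i$ map $\omega$ into $fU_i$, and those of $ft_i^{-1}(\Gamma\setminus D_i)$ map $\omega$ into $fV_i$. This proves Condition~$(1)$.

The inclusion $t_iK_i\subseteq U_i$ gives $t_i^{-1}(\Gamma\setminus C_i)\subseteq D_i$. By Theorem~\ref{Thm:General}, each element of $\Gamma$ lies in at most $(2+\log_2n)^h$ of the sets $D_i$. This proves Condition~$(2)$, and so $C^*_r(\Gamma)$ is selfless.
\end{proof}

The last proof is a ping-pong argument based on Theorem~\ref{B}.

\begin{proof}[Proof of Theorem~\emph{\ref{C}}]
Every automorphism of $X$ is elliptic or hyperbolic \cite[II.6.6]{BH}, and the elliptic elements of $\Gamma$ have finite order. So Theorem~\ref{B} applies to every non-trivial element of $\Gamma$.

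Let $w\in\Gamma*\langle x\rangle$ be non-trivial. If $w$ is conjugate into $\Gamma$, it is not a mixed identity. Otherwise, after conjugating, we may assume that $w=x^e$ with $e\ne0$, or that
\[
w=x^{e_1}g_1\cdots x^{e_k}g_k,\qquad k\ge1,\quad e_j\ne0,\quad g_j\in\Gamma\setminus\{1\}.
\]
Let $F\subseteq\Gamma\setminus\{1\}$ be a non-empty finite set containing all the $g_j$ that occur.

By Theorem~\ref{B}, there is $\xi\in\Ch$ opposite $g\xi$ for all $g\in F$. By Theorem~\ref{B} and Corollary~\ref{Cor:Dense}, there is $\eta\in\Ch$ opposite $\xi$, $g\xi$, $g^{-1}\xi$ and $g\eta$, for all $g\in F$. So all the chambers $g\xi$ and $g\eta$ lie in $\Opp(\xi)\cap\Opp(\eta)$. Take a track $(a_m)$ from $\eta$ to $\xi$, and put
\[
U=B^+(a_m),\quad V=B^-(a_{-m}),\quad K=B^+(a_{-m})\cap B^-(a_m).
\]
For $m\ge1$ these three sets are pairwise disjoint, by Lemma~\ref{Lem:Monotone}. By Lemma~\ref{Lem:Track}, we can take $m$ so large that $g(U\cup V)\subseteq K$ for all $g\in F$. In particular, $K\ne\varnothing$.

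Let $t$ be as in Theorem~\ref{Thm:Contracting}$(i)$. It maps $B^+(a_{-m})$ into its subset $U$, and $t^{-1}$ maps $B^-(a_m)$ into its subset $V$. Hence $t^eK\subseteq U$ for $e>0$, and $t^eK\subseteq V$ for $e<0$. This shows that $t^e\ne1$ for $e\ne0$. For a word $w$ of the second form, $w(t)$ maps $U\cup V$ into $U$ or into $V$, according to the sign of $e_1$. As $U$ and $V$ are disjoint and non-empty, $w(t)\ne1$.
\end{proof}

\begin{remark}\label{Rem:torsion}
The hypothesis on torsion in Theorem~\ref{C} cannot be dropped, as an identity of the kind studied in \cite{Tomanov} shows. For odd $q$, the group $\mathsf{PSp}_4(\mathbb F_q[T])$ is a lattice of type $\widetilde{\mathsf C}_2$. Let $u$ be a transvection, and let $s$ act as $1$ and $-1$ on two orthogonal hyperbolic planes. Every vector $v$ is orthogonal to $sv$, so the transvections with centres $v$ and $sv$ commute. Hence $[xux^{-1},\,sxux^{-1}s]$ is a mixed identity. Theorem~\ref{A} applies to this lattice all the same. We have not determined exactly which exotic lattices with torsion are mixed-identity free.
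\end{remark}

\end{document}
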